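# The domino problem for Archimedean tilings

Claude

*Autonomous unpublished manuscript*

### Folded grids and the harmonic series

**Abstract.** An Archimedean tiling is an edge-to-edge tiling by regular polygons in which every vertex is surrounded by the same cyclic sequence of polygons. We prove that no algorithm decides whether a given sequence is realised in the hyperbolic plane: the problem is $\Pi^0_1$-complete. We also construct a sequence that is realised, but only by tilings with trivial symmetry group. The proof adapts the superimposed grid of Hellouin de Menibus, Lutfalla and Vanier, which we fold so that it fits in the hyperbolic plane.

## 1 Introduction

Local rules for a tiling can be given by decorating the tiles or by restricting how bare shapes meet. Archimedean tilings, also called homogeneous or semi-regular, are a classical example of the second kind. The tiles are regular polygons, and the only rule is a *vertex type*: a cyclic list $[k_1,\dots,k_d]$ giving the numbers of sides of the polygons around every vertex. On the sphere and in the Euclidean plane, the classification of realisable types goes back to Kepler. In the hyperbolic plane $\mathbb H^2$, infinitely many types fit around one vertex, and it is much less clear which of them extend to a tiling.

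We prove that this question is undecidable. We also prove that some vertex type admits tilings, none of which has a nontrivial symmetry.

Berger [2] showed that the domino problem for Wang tiles is undecidable. Kari [9] and Margenstern [13] did the same in $\mathbb H^2$, where Goodman-Strauss [5] had built a strongly aperiodic tileset. These results use many tiles with freely chosen decorations. For vertex types, Datta and Gupta [4] give combinatorial criteria for existence and uniqueness. The closest work is that of Maiti [12], who uses odd-sided polygons to construct types with arbitrarily large finite Heesch number, and realisable types that have no tiling with cocompact symmetry group. He records the general decision problem as open and suggests that it may be undecidable.

Our starting point is the method of Hellouin de Menibus, Lutfalla and Vanier [7]. They transfer the domino problem to an arbitrary Euclidean tiling of finite local complexity by superimposing a copy of $\mathbb Z^2$ on it, using finitely many labels. We need a version of this idea whose labels do not depend on the underlying tiling, because the sizes of our polygons will themselves depend on the number of labels. We obtain one by letting the grid fold back on itself.

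The labels must then be removed. A regular polygon can store information only in its number of sides, and a polygon that stores more information is harder to send a signal around. The divergence of the harmonic series leaves enough room to do both.

Section 2 contains the definitions. We prove undecidability in Section 3 and construct the aperiodic vertex type in Section 4.

## 2 Definitions and settings

### 2.1 Computability and Wang tiles

A problem is in $\Pi^0_1$ if its negative instances are recursively enumerable. Completeness refers to many-one reductions.

A *Wang tile* $\theta$ has four glues, written $\mathrm{north}(\theta)$, $\mathrm{east}(\theta)$, $\mathrm{south}(\theta)$ and $\mathrm{west}(\theta)$. A *tiling* by a finite nonempty tileset $\tau$ is a family $(\theta_{j,y})_{j,y\in\mathbb Z}$ in $\tau$ with
$$\mathrm{east}(\theta_{j,y})=\mathrm{west}(\theta_{j+1,y}),\qquad \mathrm{south}(\theta_{j,y})=\mathrm{north}(\theta_{j,y+1}).$$
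The tileset is *deterministic* if a tile is determined by its north and east glues. It is *aperiodic* if it has a tiling and no tiling is invariant under a nonzero translation.

**Theorem 1** (Kari [8]; see also [10, 11])**.** *Deciding whether a deterministic tileset has a tiling is $\Pi^0_1$-complete. There exists an aperiodic deterministic tileset.*

Kari uses the north and west glues; our convention is the mirror image.

### 2.2 Archimedean tilings

A *vertex type* is a sequence $\mathfrak k=[k_1,\dots,k_d]$ of integers $k_i\ge3$, taken up to rotation and reversal. A *tiling of type $\mathfrak k$* is an edge-to-edge tiling of $\mathbb H^2$ by regular polygons whose numbers of sides read $\mathfrak k$ around each vertex.

**Definition 2** (Vertex type problem)**.**

- **Input:** a vertex type $\mathfrak k$.
- **Output:** is there a tiling of type $\mathfrak k$?

As the side length grows, the angle of a regular $k$-gon decreases continuously from $\pi(1-2/k)$ to $0$. A tiling therefore requires $\sum(1-2/k_i)>2$. In that case exactly one side length $\ell$ makes the angles sum to $2\pi$.

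Under this inequality the problem is combinatorial. Call a locally finite polygonal cell decomposition of the plane a *map*. Given a map whose vertices all have type $\mathfrak k$, make each face a regular polygon of side $\ell$. This produces a complete simply connected hyperbolic surface, hence a tiling of $\mathbb H^2$.

### 2.3 Black and white maps

Let $w=k_1\cdots k_L$ be a cyclic word of integers $k_i\ge9$, called *colours*. Suppose that each colour has a *class* in $\mathbb Z/3$ and that the class increases by one from each letter of $w$ to the next. Put
$$\mathfrak k(w)=[3,k_1,3,k_2,\dots,3,k_L].$$
This type satisfies the inequality above, since $L\ge3$.

**Definition 3.** A *$w$-map* is a map with coloured vertices, directed edges, and black and white faces, such that:

1. every edge separates a black face from a white face;
2. every black face is a directed triangle;
3. every white face is a directed cycle whose colours read $w$;
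4. a vertex of colour $k$ has exactly $k$ white corners.

**Lemma 4.** *There is a tiling of type $\mathfrak k(w)$ if and only if there is a $w$-map. The symmetry group of such a tiling acts on the associated $w$-map, faithfully on its vertices.*

*Proof.* Take the dual of the tiling and colour its vertices by their degrees. Delete each vertex of degree $3$ and join its three neighbours by a black triangle. The other faces are white, and each reads $w$ in one direction. Direct each edge so that the class increases by one. White faces then read $w$ along the arrows. A black triangle has three distinct classes, so it is directed.

The construction is canonical. Its vertices are the non-triangular tiles, and an isometry that fixes all of these is the identity.

Conversely, given a $w$-map, replace each black triangle by a vertex of degree $3$ and take the dual. This is a map of type $\mathfrak k(w)$. ∎

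The $w$-maps we construct are stacks of strips of the following form.

**Definition 5** (Strip)**.** Take a bi-infinite directed path with a number $m(v)\ge7$ at each vertex $v$. The *strip below* this path is built as follows.

- Below each edge $v\to v'$, attach a black triangle $v\to v'\to f\to v$.
- Below each vertex $v$, attach white *fan faces* $F_1,\dots,F_m$, where $m=m(v)$ and $F_t$ contains a path $a_t\to v\to b_t$. Here $b_1$ is the vertex $f$ of the edge entering $v$, and $a_m$ is that of the edge leaving $v$.
- For $t<m$, insert a black triangle $a_t\to v\to b_{t+1}\to a_t$. Attach a white *relay face* $U_t$ along $b_{t+1}\to a_t$.

Close $F_t$ by a new path from $b_t$ to $a_t$, and $U_t$ by a new path from $a_t$ to $b_{t+1}$. These paths concatenate into the lower boundary of the strip, which is again a bi-infinite directed path.

### 2.4 Forests and row rules

Describing hyperbolic tilings row by row is standard; see [6] in particular. We use a version that allows arbitrary branching.

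**Definition 6.** A *forest* is a sequence of rows $(V_y)_{y\in\mathbb Z}$, each ordered like $\mathbb Z$, with nondecreasing parent maps $\pi:V_{y+1}\to V_y$. Every vertex $v$ has finitely many children. Six of them, $h_1(v)<\dots<h_6(v)$, are designated as its *heirs*. A *gap* is a pair of consecutive vertices in a row.

A *row rule* consists of a finite set $\Lambda$ of *tags* containing a blank, a finite set $Q$ of *states*, and a set $\mathcal R\subseteq Q\times\Lambda\times Q\times\Lambda^6$. A *valid labelling* gives each vertex a tag and each gap a state, so that vertices that are not heirs are blank, and for every vertex $v$,
$$(\text{state before }v,\ \text{tag of }v,\ \text{state after }v,\ \text{tags of the heirs of }v)\in\mathcal R .$$

## 3 The vertex type problem is undecidable

**Theorem 7** (Main result)**.** *The vertex type problem is $\Pi^0_1$-complete, even for types $[3,k_1,3,k_2,\dots,3,k_L]$ with all $k_i$ odd.*

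We reduce from Theorem 1. Fix a deterministic tileset $\tau$. We first turn $\tau$ into a row rule, and then turn this row rule into a word $w$.

### 3.1 A folded grid

The row rule is the product of two independent *layers*. The first writes on the heirs $h_1,h_2,h_3$ and leaves the other three blank. The second does the same with $h_4,h_5,h_6$. We describe the first.

A tag is blank, $g^+$ or $g^-$, where $g$ is a glue. A state is a pair of glues $(e,g)$. If the states before and after $v$ are $(e,g)$ and $(e',g')$, then $h_1(v)$ must have tag $g^-$ and $h_3(v)$ must have tag $g'^{+}$. Moreover, one line of the following table must hold, for some $\theta\in\tau$.

| tag of $v$ | tag of $h_2(v)$ | condition on $(e,e')$ |
|---|---|---|
| blank | blank | $e=e'$ |
| $\mathrm{north}(\theta)^+$ | $\mathrm{south}(\theta)^+$ | $(e,e')=(\mathrm{west}(\theta),\mathrm{east}(\theta))$ |
| $\mathrm{north}(\theta)^-$ | $\mathrm{south}(\theta)^-$ | $(e,e')=(\mathrm{east}(\theta),\mathrm{west}(\theta))$ |

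In the last two cases $\theta$ is unique, and we say that $v$ *carries* $\theta$.

Suppose that $\tau$ has a tiling $(\theta_{j,y})$. A row of tags is *$y$-good* if, in each layer, its gaps can be assigned integer coordinates so that every vertex is of one of three sorts:

- it lies between coordinates $j,j$ and is blank;
- it lies between $j,j+1$ and has tag $\mathrm{north}(\theta_{j,y})^+$;
- it lies between $j+1,j$ and has tag $\mathrm{north}(\theta_{j,y})^-$.

In particular, the blank row is $y$-good.

**Lemma 8.** *Given a $y$-good row, one can choose its states and the tags of its heirs according to $\mathcal R$ so that the next row is $(y+1)$-good, wherever the other children are inserted.*

*Proof.* Give a gap of coordinate $j$ the state $(\mathrm{west}(\theta_{j,y}),\mathrm{north}(\theta_{j,y+1}))$. The table is then satisfied and determines the tags of the heirs. If $v$ lies between $j$ and $j'$, its three heirs move the coordinate through $j+1,\ j,\ j',\ j'+1$. These moves concatenate along the row, and blank children leave the coordinate unchanged. ∎

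Now consider any valid labelling of any forest. A gap $(v,v')$ in row $y-1$ creates a *fold born in row $y$*. Its left and right *sides* are $h_3(v)$ and $h_1(v')$, and they are continued in later rows by iterating $h_2$. Tags on the left side are positive and tags on the right side are negative.

At birth, no nonblank vertex lies between the sides of a fold. Since $h_2$ preserves order, two folds of one layer are either disjoint or nested, and the inner one of a nested pair is born strictly later.

**Lemma 9.** *In every row $y$ where a fold $\Phi$ exists, both sides carry the same tile $\theta(\Phi,y)$. If $\Phi$ is the innermost fold strictly containing $\Phi'$, then $\mathrm{east}(\theta(\Phi,y))=\mathrm{west}(\theta(\Phi',y))$ whenever both exist.*

*Proof.* Passing to the next row continues the nonblank vertices inside $\Phi$ and adds one fold for each gap inside $\Phi$. So the nonblank vertices strictly inside $\Phi$ are always the sides of finitely many younger folds.

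We use induction on the age of $\Phi$. Each younger fold has the same tile on both sides, so $e$ takes the same value just before and just after it. Thus $e$ is constant on the gaps that are inside $\Phi$ but inside no younger fold. This constant is the east glue on both sides of $\Phi$, and it is the west glue of each $\Phi'$ as in the statement.

The two sides also have the same north glue. This holds by the rule at birth, and afterwards by the induction hypothesis in the previous row. By determinism they carry the same tile. ∎

A *branch* is a sequence $(v_y)_{y\in\mathbb Z}$ with $\pi(v_{y+1})=v_y$. A fold *captures* the branch if $v_y$ lies strictly inside it for some $y$, and hence for all larger $y$.

**Lemma 10.** *For every branch, there is a layer in which infinitely many folds capture it. List these folds in order of birth as $(\Phi_j)$, with $j$ in an interval of $\mathbb Z$. Then $(j,y)\mapsto\theta(\Phi_j,y)$ is a partial tiling whose domain contains arbitrarily large squares. In particular, $\tau$ has a tiling.*

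*Proof.* A child of $v$ lies strictly inside a newborn fold of the first layer unless it is in the interval $[h_1(v),h_3(v)]$. The same holds for the second layer and $[h_4(v),h_6(v)]$. These intervals are disjoint, so every $v_y$ lies inside a newborn fold of some layer. This proves the first claim.

The capturing folds are nested, and a fold containing one of them also captures the branch. Hence $\Phi_j$ is the innermost fold strictly containing $\Phi_{j+1}$. Horizontal matching follows from Lemma 9 and vertical matching from the table. Any finite set of folds exists in all sufficiently late rows, which gives arbitrarily large squares. Compactness gives a tiling. ∎

### 3.2 Coloured polygons

We now fix the colours and their meaning. Let $(\Lambda,Q,\mathcal R)$ be the row rule above.

A *badge* consists of:

- a class in $\mathbb Z/3$;
- two *phases* $\varphi_1,\varphi_2\in\mathbb Z/5$;
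- four bits $\beta^+,\beta^-,\gamma^+,\gamma^-$;
- a *mode*, which is *left*, *right* or *outer*;
- a tag in $\Lambda$.

Number the badges $0,\dots,B-1$. Each colour will also have a *kind* in $\mathcal K=\{X,Y,Z,\star\}$. Define the sets of *signals* and *plans* by
$$\Sigma=Q\times\{0,1\}\times\mathcal K^2,\qquad \Pi=\Sigma^2\times\{1,2\}\times\Lambda^6 .$$
Choose $n$, and then $R$ and $M$, so that
$$\sum_{i=1}^n\frac1i\ \ge\ 32B^2|\Pi|^2,\qquad R=n!,\qquad M=4B|\Pi|R. \tag{1}$$

The colours are the odd integers $k=2(Bi+j)+1$, where $0\le j<B$ is the badge and $1\le i\le n+M+R+1$ is the *index*. The first $n$ indices have kind $X$, the next $M$ have kind $Y$, the next $R$ have kind $Z$, and the last has kind $\star$. Numbering the indices of kind $Z$ gives each colour $z$ of that kind a value $\rho(z)\in\{0,\dots,R-1\}$.

A colour of index $i$ satisfies $9\le k<4Bi$. Since there are at most $2M$ indices, every colour is less than $8BM$.

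A *$Y$-code* is an index of kind $Y$. An *$X$-code* is a pair $(i,r)$ with $1\le i\le n$ and $0\le r<R/i$.

A *message at $k$* is a triple $(p,t,r)$ with $p\in\Pi$ and $1\le t\le k$. We require $0\le r<R/i$ if $k$ has kind $X$ and index $i$, and $r=0$ otherwise.

**Lemma 11.** *There are injective encodings:*

1. *of $\Sigma\times\{0,\dots,R-1\}$ by $Y$-codes;*
2. *of the messages at $k$ by $Y$-codes, for each $k$ of kind $X$;*
3. *of the messages at $k$ by $X$-codes, for each $k$ of another kind.*

*Proof.* There are $M$ codes of type $Y$. The first set has $|\Sigma|R\le M$ elements, and the second has at most $|\Pi|\cdot4Bi\cdot R/i=M$. The third has at most $|\Pi|\cdot 8BM=32B^2|\Pi|^2R$ elements. There are $R\sum_{i\le n}1/i$ codes of type $X$, which is enough by (1). ∎

We fix such encodings.

### 3.3 The vertex type

The word $w$ is a catalogue of short *blocks*, one for each way in which a fan face or a relay face may be used. Every white face displays the whole catalogue. The conditions below will force it to use exactly one block.

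#### 3.3.1 Legal plans

Write a plan as $p=(\sigma,\sigma',u,\lambda_1,\dots,\lambda_6)$, with $\sigma=(q,\mu,K_1,K_2)$ and $\sigma'=(q',\mu',K_1',K_2')$. It describes a vertex on the upper boundary of a strip. The signals $\sigma$ and $\sigma'$ belong to the incoming and outgoing edges, and $u$ counts the white faces above the vertex. The plan is *legal for $k$* if:

- **(P1)** $K_2$ and $K_1'$ both equal the kind of $k$.
- **(P2)** If $u=2$, then $K_1=K_2'=Z$.
- **(P3)** $\mu'-\mu=\mathbf 1_{K_1=K_2=\star}-\mathbf 1_{u=2}$, as integers.
- **(P4)** $(q,\lambda,q',\lambda_1,\dots,\lambda_6)\in\mathcal R$, where $\lambda$ is the tag of $k$ if $u=2$ and is blank if $u=1$.

#### 3.3.2 Edges

We view words as directed paths. Each edge of $w$ has one of six *roles*: *first*, *last*, *left*, *right*, *relay* or *padding*. Every edge $x\to x'$ must satisfy:

- **(E1)** The class increases by one.
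- **(E2)** $\varphi_1(x')-\varphi_1(x)=\pm1$, unless the role is first or left. Likewise $\varphi_2(x')-\varphi_2(x)=\pm1$, unless the role is last or right.
- **(E3)** $\beta^+(x)=\beta^-(x')$ if the role is relay or last. Likewise $\gamma^+(x)=\gamma^-(x')$ if the role is relay or first.

#### 3.3.3 Blocks

There are two shapes of block:
$$\text{fan block: } z\to a\to k\to b\to z',\qquad\qquad \text{relay block: } z\to b\to a\to z'.$$
The letters $z,z'$ have kind $Z$, and the two end edges are padding. The letters $a,b$ are the *links* and have kind $X$ or $Y$. The letter $k$ is the *apex* and may be any colour. All edges satisfy (E1)–(E3).

The *code* of a link of kind $Y$ is its index. The code of a link of kind $X$ is the pair formed by its index and the value $\rho$ of the adjacent end letter.

In a relay block, the middle edge has role relay, $b$ has mode left, $a$ has mode right, and the two links have the same code.

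A fan block comes with a message $(p,t,r)$ at $k$, where $p$ is legal for $k$ and $t\le k-u$. It must satisfy:

- **(F1)** If $t>1$, the edge $k\to b$ has role left, $b$ has mode left, and its code encodes the message $(p,t-1,r)$ at $k$. If $t=1$, the role is first, the mode is outer, and the code encodes a pair $(\sigma,r')$.
- **(F2)** If $t<k-u$, the edge $a\to k$ has role right, $a$ has mode right, and its code encodes the message $(p,t,r)$ at $k$. If $t=k-u$, the role is last, the mode is outer, and the code encodes a pair $(\sigma',r')$.
- **(F3)** In either outer case, $r'=r$ if $k$ has kind $X$ and $u=2$. If $k$ has kind $Z$ and the encoded signal mentions the kind $X$, then $r'=\rho(k)$.
- **(F4)** The tag of $b$ is blank. The tag of $a$ is $\lambda_t$ if $t\le6$ and is blank otherwise.
- **(F5)** $\beta^+(b)\ne\beta^-(a)$ and $\gamma^+(b)\ne\gamma^-(a)$.

#### 3.3.4 The word

List all blocks in a cyclic order, together with one *marker*: a padding edge between two colours of kind $\star$. Join consecutive items by padding edges through additional letters of kind $Z$. We can satisfy (E1) and (E2) in doing so, because any two elements of $\mathbb Z/5$ are joined by a $\pm1$ walk of every length at least $4$.

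The result is $w$, which is computable from $\tau$. The marker is its only edge with two ends of kind $\star$. Hence, in a $w$-map, every edge and every white corner has a well-defined position in $w$.

### 3.4 Equivalence with the original domino problem

We prove that $\tau$ has a tiling if and only if there is a $w$-map.

***Proof of (⇒).*** Fix a tiling by $\tau$. Consider a coloured bi-infinite directed path with a number $u(v)\in\{1,2\}$ at each vertex. Call it *$y$-ready* if:

- **(R1)** The class increases by one along each edge.
- **(R2)** If $u(v)=2$, both neighbours of $v$ have kind $Z$. If moreover $v$ has kind $X$ and index $i$, they have the same value $\rho$, which is less than $R/i$.
- **(R3)** The edges can be given bits $\mu$ satisfying (P3), where $K_1,K_2$ are the kinds of the ends of the incoming edge.
- **(R4)** The tags, read as blank where $u=1$, form a $y$-good row.

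A path of colours of kind $Z$ with increasing classes and $u=1$ everywhere is $0$-ready. We show how to colour the strip below a $y$-ready path, with $m(v)=k-u(v)$ at a vertex of colour $k$, so that its lower boundary is $(y+1)$-ready.

*Plans.* Lemma 8 supplies states and tags for the heirs. The signal of an edge consists of its state, its bit $\mu$ and the kinds of its ends. This gives each vertex $v$ a legal plan $p$.

If $v$ has kind $X$ and $u(v)=2$, let $r$ be the common value in (R2). Otherwise let $r=0$. For an edge with ends of kinds $X$ and $Z$, let $r'$ be the value $\rho$ of its $Z$ end. For other edges let $r'=0$. Then (F3) holds.

*Links.* The face $F_t$ will use a fan block with message $(p,t,r)$. Conditions (F1), (F2) and (F4) prescribe the code, mode and tag of every $a_t$ and $b_t$. The two prescriptions at a vertex $f$ agree, and $a_t$ and $b_{t+1}$ get the same code. It remains to choose classes, phases and bits.

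Classes are determined in each black triangle by (E1), consistently by (R1).

In a triangle $v\to v'\to f\to v$, condition (E2) relates $\varphi_1(f)$ only to $v$ and $\varphi_2(f)$ only to $v'$. In a triangle $a_t\to v\to b_{t+1}\to a_t$, each phase is unconstrained on one of the three edges. So the phases can be chosen.

At each $v$, condition (E3) determines $\beta^+(b_1)$ from the preceding vertex of the path. Applying (F5) and (E3) alternately then determines $\beta^-(a_1),\beta^+(b_2),\dots,\beta^-(a_m)$. Symmetrically, the following vertex of the path determines $\gamma^-(a_m)$, and we work back to $\gamma^+(b_1)$. This sets only the $+$ bits of the $b_t$ and the $-$ bits of the $a_t$, so neighbouring fans do not conflict. The remaining bits are arbitrary.

*Faces.* In each white face, choose the end letters $z,z'$ with the values $\rho$ required by the codes, taking $\rho=0$ next to a link of kind $Y$. Choose their badges to satisfy (E1) and (E2). The face now displays a block. This block occurs in $w$, and we complete the face with the rest of $w$.

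Each vertex of colour $k$ on the upper path now has $k-u(v)$ white corners below it. On the lower boundary, put $u=2$ at the vertices $a_t,b_t$ and $u=1$ elsewhere. This is the number of white corners above the vertex. Conditions (R1) and (R2) hold by construction. Exactly one marker lies between two consecutive vertices with $u=2$, which gives (R3). Finally, (F4) and Lemma 8 give (R4), with $a_1,\dots,a_6$ as the heirs of $v$.

Iterating gives a half-plane of strips that satisfies Definition 3 away from its boundary. Choose a base vertex on its $y$-th path and let $y\to\infty$. Degrees and face lengths are bounded and there are finitely many colours, so a subsequence converges locally to a stack of strips indexed by $\mathbb Z$. This is a $w$-map. ∎

For the converse, fix any $w$-map. We recover its strips by examining in turn its black triangles, its vertices and its white faces.

**Lemma 12** (Triangles)**.** *Up to cyclic permutation, the roles along a black triangle are either (right, left, relay) or (any role, first, last).*

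*Proof.* Three terms $\pm1$ never sum to $0$ in $\mathbb Z/5$. By (E2), the triangle has an edge $D$ of role first or left, and an edge $A$ of role last or right. The head of $D$ has mode outer or left, respectively. The tail of $A$ has mode outer or right, respectively.

If $A$ directly follows $D$, their common vertex has mode outer, so their roles are first and last.

Otherwise the order is $D,E,A$. Both ends of $E$ have kind $X$ or $Y$, so $E$ is not padding. Its tail does not have mode right and its head does not have mode left, so its role is neither right nor left. If $E$ is relay, then $D$ is left and $A$ is right. If $E$ is first, then $A$ is last. If $E$ is last, then $D$ is first. ∎

In a triangle of the second form, the consecutive pair (first, last) is unique. We call the remaining edge *idle*, whatever its role. All other edges are *active*. In particular, padding edges are idle.

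Let $v\to v'$ be idle, with triangle $v\to v'\to f\to v$. The two active edges belong to fan blocks with apexes $v$ and $v'$. These blocks read the same pair $(\sigma,r')$ in the index of $f$. By (P1) and (F3):

> **(∗)** The signal $\sigma$ records the true kinds of $v$ and $v'$. If these are $X$ and $Z$ in some order, then $r'$ is the value $\rho$ of the $Z$ end.

Number the white corners at a vertex $v$ of colour $k$ cyclically as $C_1,\dots,C_k$, so that the black triangle between $C_i$ and $C_{i+1}$ contains the incoming edge of $C_i$ and the outgoing edge of $C_{i+1}$. By Lemma 12, this triangle falls into one of the following cases, where a named role denotes an active edge.

| case at $v$ | edge into $v$ | edge out of $v$ | opposite edge |
|---|---|---|---|
| *start* | idle | first | last |
| *passage* | right | left | relay |
| *stop* | last | idle | first |
| *joint* | first | last | idle |
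| *joint* | left | relay | right |
| *joint* | relay | right | left |

The corner after a start or a passage is an apex. So is the corner before a passage or a stop. Both corners next to a joint are links.

**Lemma 13** (Vertices)**.** *At each vertex $v$ of colour $k$ there are a legal plan $p$, a number $r$, and $k-u$ consecutive apex corners with messages $(p,1,r),\dots,(p,k-u,r)$. They are preceded by a start, separated by passages and followed by a stop.*

*If $u=1$, the remaining corner has two idle edges. If $u=2$, the two remaining corners are links separated by a joint, and they have the same code.*

*Proof. Step 1: there are a start and a stop.* Suppose that some corner is not an apex. The triangle after it is a start or a joint. If it is a joint, the next corner is a link whose other edge is padding, so the following triangle is a start. Symmetrically, there is a stop.

Now suppose that all corners are apexes, and let $a_i,b_i$ be the links of the block of $C_i$. If there is no stop, every opposite edge $b_{i+1}\to a_i$ has role last or relay. By (E3) and (F5),
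$$\beta^+(b_{i+1})=\beta^-(a_i)\neq\beta^+(b_i)\qquad\text{for all } i\in\mathbb Z/k.$$
This is impossible because $k$ is odd. The same argument with $\gamma$ shows that there is a start.

*Step 2: the counter.* Assume for the moment that

> **(†)** in each passage $a\to v\to b\to a$, the code of $a$ in the fan block before the passage equals the code of $b$ in the fan block after it.

Choose a start followed by a stop, with no other start or stop between them. An apex is never next to a joint, so the corners between them are all apexes and are separated by passages. By (†), (F1) and (F2), they share $p$ and $r$, and $t$ increases by one at each passage. The first has $t=1$ and the last has $t=k-u$. There are therefore exactly $k-u$ of them.

If $u=1$, the remaining corner lies between the stop and the start, so both its edges are idle.

If $u=2$, then by (P2) and (∗), each remaining corner has an idle edge whose other end has kind $Z$. The neighbours of an apex have kind $X$ or $Y$, so neither corner is an apex. The triangle between them is thus a joint, and they are links whose idle edges lead to the end letters of their blocks. If $v$ has kind $Y$, both codes are the index of $v$. If $v$ has kind $X$, then (∗) and (F3) show that both end letters have $\rho=r$, so again the codes agree.

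*Step 3: proof of (†).* If $v$ has kind $X$, the links $a$ and $b$ have kind $Y$. Their codes are their indices, which agree because $b\to a$ is a relay edge. This proves (†), and hence the lemma, for all vertices of kind $X$.

If $v$ has another kind, then $a$ and $b$ have kind $X$, and the passage is a joint at both of them. By the case just proved, $a$ has the same code in its fan block as in the relay block, and so does $b$. The two codes in the relay block agree, which gives (†). ∎

It follows that each vertex has exactly one incoming and one outgoing idle edge. The idle edges therefore form disjoint directed *curves* that cover all vertices. Also, the two middle edges of a fan block are both active or both idle. Call a block of a white face *active* if its non-padding edges are active.

**Lemma 14** (White faces)**.** *Each white face has exactly one active block.*

*Proof.* Each idle edge has a bit $\mu$ in its signal. By (P2), (P3) and (∗), this bit increases by one after a marker, decreases by one at a vertex with $u=2$, and is otherwise constant along a curve.

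If a face has no active block, its boundary is a closed curve with one marker and no vertex with $u=2$. This is impossible.

Otherwise, each arc of the boundary between consecutive active blocks is a piece of a curve, with $u=2$ at its ends and $u=1$ inside. The bit is $0$ on its first edge and $1$ on its last, so the arc contains a marker. The face has only one marker, so there is only one arc. ∎

***Proof of (⇐).*** Let $C$ be a curve. By Lemma 13, the fan faces at its vertices and the relay faces between them are arranged as in Definition 5. By Lemma 14 these faces are distinct, and their idle arcs concatenate into a curve $C^\downarrow$.

Every active block belongs to the strip below exactly one curve, so $C\mapsto C^\downarrow$ is a bijection. If $C^\downarrow$ is closed, then $C$ is closed and strictly shorter. By infinite descent, no curve is closed.

The map is connected, so the curves form a single orbit under $\downarrow$. This orbit is infinite, since a finite cycle of strips would not be simply connected. Index the curves by $\mathbb Z$ and take their vertex sets as the rows of a forest. The children of $v$ are the vertices of the next curve after $b_1$, up to and including $a_m$. Its heirs are $a_1,\dots,a_6$.

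Give a vertex the tag of its colour if $u=2$ and the blank tag if $u=1$. Give each gap the state in its signal. The vertices with $u=2$ are exactly the links of active blocks. By (F4) and (P4), the labelling is therefore valid. Lemma 10 gives a tiling by $\tau$. ∎

***Proof of Theorem 7.*** By the equivalence above and Lemma 4, the computable map $\tau\mapsto\mathfrak k(w)$ is a reduction. Theorem 1 gives hardness.

For membership in $\Pi^0_1$, reject any type that fails the inequality of Section 2.2. Otherwise $\cosh\ell$ is algebraic, being an isolated solution of a semialgebraic system with algebraic coefficients. For each $s$, exact computation therefore lists the finitely many patches of type $\mathfrak k$ with $s$ complete layers around a vertex. By König's lemma, there is no tiling if and only if one of these lists is empty. ∎

**Remark 15.** The *Heesch number* of a type that admits no tiling is the largest possible number of complete layers. These numbers are unbounded [12]. By Theorem 7, they are not bounded by any computable function of the type.

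### 3.5 Hidden foldings

The grid of [7] encodes a quasi-isometry from the tiling to $\mathbb Z^2$. Related encodings were used by Cohen [3] for finitely presented groups, and by Aubrun, Barbieri and Moutot [1] to superimpose one hyperbolic row structure on another.

There is no quasi-isometry from $\mathbb H^2$ to $\mathbb Z^2$. The coordinates in Lemma 8 instead send each row of the forest back and forth along one row of $\mathbb Z^2$. Determinism forces the two sides of each fold to agree, and nested folds force arbitrarily large squares to appear. The row rule does not depend on the number of children of a vertex, which is what allows us to choose $n$ in (1) after $B$ and $\Pi$.

## 4 A vertex type can be strongly aperiodic

The aperiodic types of [12] exclude cocompact symmetry groups. Our construction excludes every nontrivial symmetry.

**Theorem 16.** *There is a vertex type that admits tilings of $\mathbb H^2$, all of which have trivial symmetry group.*

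We first treat forests. An *automorphism* of a labelled forest is a bijection that sends rows to rows and preserves order, parents, heirs and labels.

**Lemma 17.** *If $\tau$ is aperiodic and deterministic, a forest with a valid labelling has no nontrivial automorphism.*

*Proof.* An automorphism $g$ sends $V_y$ to $V_{y+m}$ for some fixed $m$. Replacing $g$ by its inverse if necessary, assume $m\ge0$.

Suppose that $m=0$. Then $g$ translates each row $V_y$ by an integer $s_y$. Every vertex has at least six children, so $|s_{y+1}|\ge6|s_y|$. Hence $s_y=0$ for all sufficiently negative $y$. If $g$ fixes a vertex, it fixes its heirs. So every $s_y$ is zero and $g$ is the identity.

Suppose that $m>0$, and identify $V_0$ with $\mathbb Z$. The map $\psi=g\circ\pi^m:V_0\to V_0$ is nondecreasing and satisfies $|\psi(v)-\psi(0)|\le|v|/6+1$. It sends a large finite interval into itself, so it has a fixed point $v_0$. The ancestors of $v_0$ and their images under powers of $g$ form a $g$-invariant branch.

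Apply Lemma 10 to this branch. The automorphism permutes the capturing folds and adds $m$ to their birth rows. They are therefore indexed by all of $\mathbb Z$, and $g\Phi_j=\Phi_{j+d}$ for some $d$. The partial tiling $\theta(\Phi_j,y)$ is invariant under translation by $(d,m)\neq0$. Centring larger and larger squares of its domain at the origin and taking a limit gives a tiling by $\tau$ with this period. This contradicts aperiodicity. ∎

*Proof of Theorem 16.* Take an aperiodic deterministic tileset from Theorem 1 and build $w$. By Section 3.4, the type $\mathfrak k(w)$ admits a tiling. In any such tiling, the $w$-map and its labelled forest are defined canonically, so a symmetry induces an automorphism of the forest. This automorphism is trivial by Lemma 17, and the symmetry is trivial by Lemma 4. ∎

**Remark 18.** Because of (1), the types constructed here are extremely large. The proof does not settle whether the vertex type problem remains undecidable when the length of the type, or the number of sides of the polygons, is bounded.

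## References

[1] N. Aubrun, S. Barbieri and E. Moutot. The domino problem is undecidable on surface groups. *MFCS*, 2019. arXiv:1811.08420.

[2] R. Berger. *The undecidability of the domino problem.* Mem. Amer. Math. Soc. 66, 1966.

[3] D. B. Cohen. The large scale geometry of strongly aperiodic subshifts of finite type. *Adv. Math.* 308, 2017.

[4] B. Datta and S. Gupta. Semi-regular tilings of the hyperbolic plane. *Discrete Comput. Geom.* 65, 2021.

[5] C. Goodman-Strauss. A strongly aperiodic set of tiles in the hyperbolic plane. *Invent. Math.* 159, 2005.

[6] C. Goodman-Strauss. Regular production systems and triangle tilings. *Theoret. Comput. Sci.* 410, 2009.

[7] B. Hellouin de Menibus, V. H. Lutfalla and P. Vanier. Decision problems on geometric tilings. arXiv:2409.11739.

[8] J. Kari. The nilpotency problem of one-dimensional cellular automata. *SIAM J. Comput.* 21, 1992.

[9] J. Kari. On the undecidability of the tiling problem. *SOFSEM*, 2008.

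[10] J. Kari and P. Papasoglu. Deterministic aperiodic tile sets. *Geom. Funct. Anal.* 9, 1999.

[11] V. Lukkarila. The 4-way deterministic tiling problem is undecidable. *Theoret. Comput. Sci.* 410, 2009.

[12] A. Maiti. Unboundedness of the Heesch number for hyperbolic convex monotiles. arXiv:2603.27827, 2026.

[13] M. Margenstern. The domino problem of the hyperbolic plane is undecidable. *Theoret. Comput. Sci.* 407, 2008.
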